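# Opening all spectral gaps at once for Jacobi and CMV matrices over minimal dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any infinite strictly ergodic system, every Jacobi or CMV sampling function can be deformed continuously so that all gaps allowed by gap labelling open immediately and simultaneously. This answers a question of Avila, Bochi and Damanik. It also strengthens the main theorems of Damanik and Li, which open one gap at a time and require a finite-dimensional factor. For general minimal systems we give a criterion for opening a gap, and prove that it is valid exactly when the mean dimension is zero. We then characterize the minimal systems with generic Cantor spectrum and those with generically open gaps.

## 1. Setting and results

Throughout, $T$ is a minimal homeomorphism of an infinite compact metric space $\Omega$, $\mathcal M$ is the set of its invariant probability measures, and $\mathbb T=\mathbb R/\mathbb Z$. For $f\in C(\Omega,\mathbb R)$ put $\hat f(\mu)=\int f\,d\mu$. The uniform closure $\mathcal A$ of these functions is the space of continuous affine functions on $\mathcal M$.

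We treat two families of operators $H_{p,\omega}$ on $\ell^2(\mathbb Z)$. The sampling function $p$ lies in a space $\mathcal P$ with the sup norm, and the spectral parameter is $z(t)$, $t\in\mathbb R$.

* **(J)** Fix $a\in C(\Omega,(0,\infty))$. Here $\mathcal P=C(\Omega,\mathbb R)$, $z(t)=t$, and $H_{p,\omega}$ is the Jacobi matrix with diagonal $p(T^n\omega)$ and off-diagonal $a(T^n\omega)$. The Schrödinger case is $a\equiv1$.
* **(C)** Here $\mathcal P=C(\Omega,\mathbb D)$, $z(t)=e^{2\pi it}$, and $H_{p,\omega}$ is the extended CMV matrix with Verblunsky coefficients $p(T^n\omega)$.

The set $\Sigma_p=\{t:z(t)\in\operatorname{spec}H_{p,\omega}\}$ does not depend on $\omega$. A *gap* is a bounded component of $\mathbb R\setminus\Sigma_p$. Let $k_\mu(p,t)$ be the integrated density of states, normalized in case (C) as the rotation number of §2. We write $k(p,t)$ for the function $\mu\mapsto k_\mu(p,t)$.

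Consider the pairs $(\sigma,\phi)\in C(\Omega,\mathbb T)\times C(\Omega,\mathbb R)$ with $\sigma\circ T-\sigma=\phi \bmod 1$. Let $\Gamma$ be the group of such pairs modulo the pairs $(s\bmod 1,\ s\circ T-s)$, $s\in C(\Omega,\mathbb R)$. Uniformly close pairs are equivalent, so $\Gamma$ is countable. For a *class* $x=[\sigma,\phi]$ put $\hat x=\hat\phi$, and let $\hat\Gamma=\{\hat x:x\in\Gamma\}$. Then $\mathcal L_\mu=\{\hat x(\mu):x\in\Gamma\}$ is the Schwartzman group.

By the gap labelling theorem, on each gap $k(p,t)$ equals some $\hat x$. We call $\hat x$ the *label* of the gap and $\hat x(\mu)$ its *$\mu$-label*. In case (J), a number or function is *admissible* if its values lie in $(0,1)$. In case (C) all are admissible. For uniquely ergodic $T$, we say that $p$ *has all gaps open* if every admissible element of $\hat\Gamma$ labels a gap.

### Previous results

Suppose that $T$ is strictly ergodic and has a non-periodic finite-dimensional factor. Given $p$ and **one** admissible label, there is a path starting at $p$ along which that gap opens immediately. Hence generic $p$ has all gaps open. This is due to Avila, Bochi and Damanik [ABD2] for Schrödinger operators, and to Damanik and Li [DL, Theorems 2.1 and 2.3] for (J) and (C).

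Whether a single path can open **all** gaps is left open in [ABD2, Remark 1.1], and I know of no later answer. For more general dynamics, [ABD2] shows that generic Cantor spectrum can fail even when gap labelling allows it. The paper [DEF] raises the non-uniquely ergodic problem and studies full shifts.

### New results

**Theorem 1.** Let $T$ be strictly ergodic. In both (J) and (C), for every $p\in\mathcal P$ there is a continuous path $(p_r)_{0\le r\le1}$ with $p_0=p$ such that $p_r$ has all gaps open for every $r>0$.

**Theorem 2.** Let $T$ be minimal.

(a) Suppose that $T$ has mean dimension zero. For $p\in\mathcal P$ and admissible $\hat x\in\hat\Gamma$, the following are equivalent:

1. $k(p,t)=\hat x$ on $\mathcal M$ for some $t$.
2. $p$ is a limit of sampling functions having a gap with label $\hat x$.
3. There is a continuous path $p_r$ with $p_0=p$ such that $p_r$ has a gap with label $\hat x$ for all $r>0$.

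(b) Suppose that $T$ has positive mean dimension. Then 1 does not imply 2. The implication fails in (C) for $x=0$. For every $x$ with $0<\hat x<1$, it fails in (J) for a suitable $a$.

Mean dimension zero includes all uniquely ergodic systems, all systems on finite-dimensional spaces, and all systems of finite entropy [LW].

**Theorem 3.** Let $T$ be minimal, and consider Schrödinger operators or CMV matrices.

(a) Cantor spectrum is generic if and only if $T$ has mean dimension zero and $\hat\Gamma$ is dense in $\mathcal A$.

(b) Fix $\mu\in\mathcal M$ and an admissible $\ell\in\mathcal L_\mu$. The sampling functions having a gap with $\mu$-label $\ell$ are dense if and only if $T$ has mean dimension zero and $\{\hat x:\hat x(\mu)=0\}$ is dense in $\{f\in\mathcal A:f(\mu)=0\}$. In that case generic $p$ realizes every admissible $\mu$-label.

The conditions in (a) and (b) are also sufficient in (J) for every $a$.

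Part (b) settles the density question (Q3) of [DL] for these operators over minimal $\mathbb Z$-actions. Its condition can hold without unique ergodicity. For example, it holds for each of the $n$ ergodic measures of a Cantor minimal system whose dimension group is $\mathbb Q^n$ with the strict order; such systems exist by [HPS]. Mean dimension zero also characterizes regularity of the crossed product $C^*$-algebra [EN, O], but we do not use this.

### Method

The proofs do not use the gap opening theorems of [ABD2, DL]. We replace their reduction to rotations by an explicit formula for almost invariant sections (Lemma 3.1), modelled on McShane's Lipschitz extension formula. The idea of passing from cocycles to sampling functions by a projection lemma comes from [ABD1, ABD2]. We prove a version that controls two energies independently. The two lemmas of §2.2 are variants of constructions in [L, AB, KS].

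## 2. Preliminaries

### 2.1 Cocycles

Let $e(\theta)=(\cos\pi\theta,\sin\pi\theta)$. We regard an element of $\widetilde{SL}_2(\mathbb R)$ above a matrix $A$ as an increasing homeomorphism $F$ of $\mathbb R$ with $Ae(\theta)=\|Ae(\theta)\|\,e(F\theta)$. The translation $\theta\mapsto\theta+c$ and its rotation matrix are both denoted by $R_c$. Since $R_1$ is central, $R_{-\sigma}FR_\sigma$ is defined for $\sigma\in\mathbb T$.

A *cocycle* is an element $F$ of $\mathcal C=C(\Omega,\widetilde{SL}_2(\mathbb R))$. Write $A_F$ for its matrix, and put
$$F^n_\omega=F_{T^{n-1}\omega}\cdots F_\omega,\qquad F+f=R_fF,\qquad \lambda_F(\omega,\theta)=\log\|A_F(\omega)e(\theta)\|.$$
The space $\mathcal C$ is locally path connected. Its topology is given by
$$d(F,G)=\sup_{\omega,\theta}\max\{|F_\omega\theta-G_\omega\theta|,\ |\lambda_F(\omega,\theta)-\lambda_G(\omega,\theta)|\}.$$
A *conjugate* of $F$ is a cocycle $(Z\circ T)FZ^{-1}$ with $Z\in\mathcal C$.

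The cocycle $F(p,t)$ has matrix $A_{p,t}(\omega)=B(p(\omega))\,C_t$, defined as follows. In case (J), with $a=a(\omega)$,
$$B(y)=\frac1a\begin{pmatrix}y&-1\\a^2&0\end{pmatrix}=B(0)e^{y\mathsf N},\qquad C_t=e^{-t\mathsf N},\qquad \mathsf N=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
This is the transfer matrix after the substitution $u_n\mapsto(-1)^nu_n$. We take the lift that sends $1/2$ to $1$.

In case (C), identify $\mathbb R^2$ with $\mathbb C$ and put
$$B(y)\zeta=\frac{\zeta-\bar y\bar\zeta}{\sqrt{1-|y|^2}},\qquad C_t=R_t.$$
This is the normalized Szegő matrix acting on vectors $(\zeta,\bar\zeta)$. The map $B$ is a diffeomorphism from $\mathbb D$ onto the positive symmetric matrices of determinant one. We lift it continuously, with $B(0)$ the identity.

We use the following standard facts.

**(F1)** ([H] and the Krylov–Bogolyubov argument.) The limit $\rho(F)(\mu)=\lim\frac1n\int F^n_\omega(0)\,d\mu$ exists, with error at most $1/n$. Thus $\rho:\mathcal C\to\mathcal A$ is continuous, monotone and conjugacy invariant. If $\pm\rho(F)>0$ on $\mathcal M$, then $F^n_\omega\theta-\theta\to\pm\infty$ uniformly. If $\hat f>c$ on $\mathcal M$, then every long Birkhoff average $\bar f$ of $f$ exceeds $c$, and $f=\bar f+q\circ T-q$ with $q$ continuous.

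**(F2)** ([Y, DFLY].) Let $\mathrm{UH}$ be the set of uniformly hyperbolic cocycles, that is, those for which $\|A_F^n(\omega)\|$ grows exponentially, uniformly in $\omega$. It is open, and on it the unstable direction $\sigma^u(\omega)\in\mathbb T$ is continuous in $(\omega,F)$. A cocycle outside $\mathrm{UH}$ has a nonzero vector with bounded two-sided orbit.

**(F3)** ([J, DFZ, GJ, DFLY].) We have $t\notin\Sigma_p$ if and only if $F(p,t)\in\mathrm{UH}$. Also $k(p,t)=\rho(F(p,t))$. For every $\mu$, the function $k_\mu(p,\cdot)$ is nondecreasing, takes every admissible value, and has $\Sigma_p$ as its set of points of increase. In case (C), if $\zeta_{n+1}=B(y_n)R_t\zeta_n$ has a bounded nonzero solution, then $z(t)$ lies in the spectrum of the CMV matrix with coefficients $(y_n)$.

The *class* of $F\in\mathrm{UH}$ is $[\sigma^u,\phi^u]$, where $\phi^u(\omega)=F_\omega\theta-\theta$ for any lift $\theta$ of $\sigma^u(\omega)$. The set $\mathrm{UH}_x$ of cocycles of class $x$ is open and conjugacy invariant, and $\rho=\hat x$ on it. In particular, every component of $\mathbb R\setminus\Sigma_p$ has a class.

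Call $F$ *unlocked* if
$$\rho(F-\varepsilon)<\rho(F)<\rho(F+\varepsilon)\quad\text{on }\mathcal M\text{, for all }\varepsilon>0.$$
By uniform continuity, this property is conjugacy invariant.

Call $t$ *two-sided* for $p$ if $\Sigma_p$ accumulates at $t$ from both sides. Then $F(p,t)$ is unlocked. Indeed, $F(p,t+\delta)\le F(p,t)+\varepsilon$ for small $\delta>0$, and $k(p,t+\delta)>k(p,t)$; the other side is the same. If $t$ is not two-sided, it lies in the closure of a component of $\mathbb R\setminus\Sigma_p$, and so $k(p,t)\in\hat\Gamma$.

### 2.2 The base dynamics

For compact $K\subset\Omega$ put $\operatorname{cap}K=\max_{\mu\in\mathcal M}\mu(K)$. Compactness of $\mathcal M$ gives
$$\operatorname{cap}K_n\downarrow\operatorname{cap}\textstyle\bigcap_n K_n\quad\text{for decreasing compact sets }K_n.\tag{2.1}$$
The system has the *small boundary property* (SBP) if there is a basis of open sets whose boundaries have capacity zero. A uniquely ergodic system has it, since all but countably many spheres about a point are null.

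**(F4)** An infinite minimal system has the SBP if and only if its mean dimension is zero ([LW, Theorem 5.4], [L, Theorem 6.2]).

**Lemma 2.1.** Assume the SBP. For all $N\in\mathbb N$ and $\delta>0$ there are finitely many compact sets $K_i$ of diameter less than $\delta$ such that the sets $T^jK_i$, $0\le j<N$, are pairwise disjoint and their union has measure greater than $1-\delta$ for every $\mu$.

*Proof.* The Borel sets whose boundary has capacity zero form a $T$-invariant algebra. Choose a nonempty open $U$ in it with so many disjoint iterates that $\mu(U)\le\delta/(2N)$ for all $\mu$. The first return time to $U$ is bounded, so the first return towers over $U$ form a finite partition in the algebra.

Cut each tower into towers of height $N$, discarding fewer than $N$ top levels. This loses measure at most $\delta/2$. Subdivide the bases within the algebra into sets of diameter less than $\delta$, and pass to interiors, which loses no measure. By (2.1), sufficiently large compact subsets of these interiors work. ∎

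**Lemma 2.2.** For every $N$ there is a continuous $g:\Omega\to[0,\infty)$ with $|g\circ T-g|\le1$ such that, for all Borel $S\subset\mathbb R$ and all $\mu$,
$$\mu\{g\in S\}\le\frac2N\,\sup_{y\in\mathbb R}\#\big(S\cap(y+\mathbb Z)\big).$$

*Proof.* Take a nonempty open $U$ with $N$ disjoint iterates. Take a continuous $\psi:\Omega\to[0,1]$ equal to $1$ off $U$ and to $0$ on a nonempty open set. Choose $M$ so that every orbit visits $\{\psi=0\}$ at some time $|n|<M$. Put
$$g(\omega)=\min_{n\in\mathbb Z}\big(|n|+M\psi(T^n\omega)\big).$$
Then $g<M$, so the minimum is attained with $|n|<M$ and $T^n\omega\in U$. Thus $g$ is continuous, $|g\circ T-g|\le1$, and
$$\mu\{g\in S\}\le\int_U\#\{n:|n|+M\psi(\omega)\in S\}\,d\mu(\omega).$$
Since $\mu(U)\le1/N$, the bound follows. ∎

## 3. Perturbing cocycles

For $s\in C(\Omega,\mathbb R)$ define its *defect* by $D_Fs(\omega)=s(T\omega)-F_\omega(s(\omega))$.

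**Lemma 3.1 (envelope).** Suppose that $\rho(F-\varepsilon)<0<\rho(F+\varepsilon)$ on $\mathcal M$. For every $M$ there are an integer $L\ge1$ and a continuous map $\mathcal E:C(\Omega,[-M,M])\to C(\Omega,\mathbb R)$ such that:

(i) $\|D_F\mathcal E\varphi\|\le\varepsilon$;

(ii) $\mathcal E\varphi(\omega)=\varphi(\omega)$ whenever $|D_F\varphi(T^n\omega)|\le\varepsilon$ for $-L\le n<L$.

*Proof.* Fix $\omega$. For $m\in\mathbb Z$ define a sequence $(\tau^m_n)_{n\in\mathbb Z}$ by $\tau^m_m=\varphi(T^m\omega)$ and
$$\tau^m_{n+1}=F_{T^n\omega}(\tau^m_n)-\varepsilon\quad(n\ge m),\qquad \tau^m_{n+1}=F_{T^n\omega}(\tau^m_n)+\varepsilon\quad(n<m).$$
By (F1), $\tau^m_0\to-\infty$ as $|m|\to\infty$, uniformly in $\omega$ and $\varphi$. Choose $L$ with $\tau_0^m<-M$ for $|m|>L$, and set
$$\mathcal E\varphi(\omega)=\sup_m\tau^m_0=\max_{|m|\le L}\tau^m_0.$$
This is continuous in $\omega$ and $\varphi$, and $\mathcal E\varphi(T\omega)=\sup_m\tau_1^m$.

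Since $|\tau_1^m-F_\omega(\tau_0^m)|\le\varepsilon$ and $F_\omega$ is increasing, taking suprema gives (i). Under the hypothesis of (ii), induction on $|n-m|$ gives $\tau^m_n\le\varphi(T^n\omega)$ for $|m|,|n|\le L$. As $\tau_0^0=\varphi(\omega)$, (ii) follows. ∎

An almost invariant section can be made invariant, and its expansion increased, by passing to
$$F[s,\kappa]=R_{D_Fs}\,F\,R_s\exp\begin{pmatrix}\kappa&0\\0&-\kappa\end{pmatrix}R_{-s},\qquad0\le\kappa\le1.$$
We have
$$d(F[s,\kappa],F)\le\|D_Fs\|+C\kappa,\tag{3.1}$$
where $C$ depends only on a bound for $|\lambda_F|$. The new cocycle maps $s(\omega)$ to $s(T\omega)$, with logarithmic expansion $\lambda_F(\omega,s(\omega))+\kappa$. By (F1),
$$\int\lambda_F(\omega,s(\omega))\,d\mu>-\kappa\ \text{ for all }\mu\quad\Longrightarrow\quad F[s,\kappa]\in\mathrm{UH}_0,\tag{3.2}$$
because $s$ is then uniformly expanded and so is the unstable direction.

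**Proposition 3.2.** Assume the SBP. Let $F$ be unlocked and $\eta>0$. There is $\delta>0$ such that, for every $x\in\Gamma$:

(a) if $\|\rho(F)-\hat x\|<\delta$, then $\mathrm{UH}_x$ contains a cocycle within $\eta$ of $F$;

(b) if $\rho(F)=\hat x$, then any two elements of $\mathrm{UH}_x$ within $\delta$ of $F$ are joined by a path in $\mathrm{UH}_x$ that stays within $\eta$ of $F$.

*Proof.* Let $\Lambda=\sup|\lambda_F|$, and fix $\varepsilon$ small in terms of $\eta$ and $\Lambda$. Choose $\delta<\varepsilon$ below the minima over $\mathcal M$ of $|\rho(F\pm\varepsilon)-\rho(F)|$. Require also that any two cocycles within $\delta$ of $F$ are joined by a path within $\varepsilon$ of $F$.

If $x=[\sigma,\phi]$, the map $G\mapsto R_{-\phi}R_{-\sigma}GR_\sigma$ is a bijective isometry of $\mathcal C$. It commutes with adding constants, preserves $\sup|\lambda_G|$, subtracts $\hat x$ from $\rho$, and carries $\mathrm{UH}_x$ onto $\mathrm{UH}_0$. So we may assume $x=0$. Lemma 3.1 then applies.

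(a) By Lemma 3.1(i) there is $s_0$ with $\|D_Fs_0\|\le\varepsilon$. The cocycle $G=F+D_Fs_0$ preserves the strip $s_0\le\theta\le s_0+1$, and $\lambda_G=\lambda_F$. Let $L$ and $\mathcal E$ correspond to $M=\|s_0\|+1$.

Take towers of height $N$ from Lemma 2.1, missing measure less than $1/N$. Every matrix in $SL_2$ has norm at least one. Hence, if the bases have small enough diameter, there are constants $\theta_i\in[0,1]$ with
$$\|A_G^N(\omega)\,e(s_0(\omega)+\theta_i)\|\ge\tfrac12\qquad(\omega\in K_i).$$
Define $\varphi(T^j\omega)=G^j_\omega(s_0(\omega)+\theta_i)$ for $\omega\in K_i$ and $0\le j<N$. Extend $\varphi$ continuously with values in $[-M,M]$, and let $s=\mathcal E\varphi$.

By (ii), $s=\varphi$ on all but $2L$ levels of each tower. The sum of $\lambda_F(\cdot,\varphi)$ up each tower is at least $-\log2$. Therefore, for every $\mu$,
$$\int\lambda_F(\omega,s(\omega))\,d\mu\ge-\frac{\log2+4L\Lambda+\Lambda}{N}.$$
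This exceeds $-\varepsilon$ for large $N$, since $L$ does not depend on $N$. By (3.1) and (3.2), $F[s,\varepsilon]$ is the required cocycle.

(b) Let $F_0,F_1$ be the two cocycles, and join them by a path $F_u$ within $\varepsilon$ of $F$. Their unstable directions have lifts $s_0,s_1$ with $D_{F_i}s_i=0$. Thus $\|D_Fs_i\|\le\varepsilon$, and $f_i=\lambda_F(\cdot,s_i)$ satisfies $\hat f_i>-\varepsilon$. Write $f_i=\bar f_i+q_i\circ T-q_i$ with $\bar f_i>-\varepsilon$.

Let $L$ and $\mathcal E$ correspond to $M=\max_i\|s_i\|$. Take $g$ from Lemma 2.2, and put
$$y_u=u(1+\max g),\qquad\chi_u=\min\{1,\max\{0,y_u-g\}\},\qquad s_u=\mathcal E\big((1-\chi_u)s_0+\chi_us_1\big).$$
By (ii), this is a path from $s_0$ to $s_1$.

The set $E_u=\{|g-y_u|\le L+1\}$ has measure at most $2(2L+3)/N$. For $\omega\notin E_u$, the function $\chi_u$ is identically $0$ or identically $1$ on $\{T^n\omega:|n|\le L\}$. So by (ii), $\lambda_F(\cdot,s_u)=(1-\chi_u)f_0+\chi_uf_1$ off $E_u$. Moreover,
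$$\Big|\int\chi_u\,(q_i\circ T-q_i)\,d\mu\Big|=\Big|\int(\chi_u\circ T^{-1}-\chi_u)\,q_i\,d\mu\Big|\le\|q_i\|\,\mu(E_u).$$
For large $N$ we conclude that $\int\lambda_F(\cdot,s_u)\,d\mu>-2\varepsilon$ for all $u$ and $\mu$.

By (3.2), $u\mapsto F_u[s_u,3\varepsilon]$ is a path in $\mathrm{UH}_0$. Its ends are joined to $F_i=F_i[s_i,0]$ by the paths $F_i[s_i,\kappa]$, $0\le\kappa\le3\varepsilon$, which also lie in $\mathrm{UH}_0$. By (3.1), all these cocycles are within $O(\varepsilon)$ of $F$. ∎

## 4. From cocycles to sampling functions

Let $\mathbf t=(t_1,\dots,t_j)$ with $j\in\{1,2\}$. Write $A_{p,\mathbf t}$ and $F(p,\mathbf t)$ for the corresponding tuples. Call $(p,\mathbf t)$ *regular* if, for some $\omega$ and $m$, the product $A^m_{p,\mathbf t}(\omega)\in SL_2(\mathbb R)^j$ has surjective derivative with respect to the values $p(\omega),\dots,p(T^{m-1}\omega)$. Surjectivity is open in $\omega$ and persists on longer orbit segments. By minimality, one $m$ then works for all $\omega$.

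**Lemma 4.1 (projection).** If $(p,\mathbf t)$ is regular, there is a continuous map $\Phi(p',\mathbf t',\mathbf G)\in\mathcal P$, defined near $(p,\mathbf t,F(p,\mathbf t))$ in $\mathcal P\times\mathbb R^j\times\mathcal C^j$, such that:

* $F(\Phi(p',\mathbf t',\mathbf G),t_i')$ is conjugate to $G_i$ for each $i$;
* $\Phi(p',\mathbf t',F(p',\mathbf t'))=p'$.

*Proof.* Let $A=A_{p,\mathbf t}$ and $\mathfrak g=C(\Omega,\mathfrak{sl}_2^j)$. For small $q$ and small $X\in\mathfrak g$ put
$$\Psi_{p',\mathbf t'}(q,X)=\log\big(A^{-1}e^{X\circ T}A_{p'+q,\mathbf t'}\,e^{-X}\big)\in\mathfrak g.$$
This is $C^1$ in all variables. Its derivative in $(q,X)$ at the base point is $\mathcal Nq+(\mathcal U-1)X$, where $\mathcal Nq=A^{-1}\partial_pA[q]$ and $\mathcal UX=A^{-1}(X\circ T)A$.

Regularity says that for each $\omega$ the linear map $S_\omega$ sending $(q_n(T^n\omega))_{n<m}$ to $\sum_{n<m}(\mathcal U^n\mathcal Nq_n)(\omega)$ is onto. The right inverse $S_\omega^*(S_\omega S_\omega^*)^{-1}$ is continuous in $\omega$. So every $Y\in\mathfrak g$ equals $\sum_{n<m}\mathcal U^n\mathcal Nq_n$, with $q_n$ depending linearly and boundedly on $Y$. Since $\mathcal U^n=1+(\mathcal U-1)(1+\dots+\mathcal U^{n-1})$, the derivative of $\Psi$ has a bounded right inverse $\mathcal R$.

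By the implicit function theorem, the equation $\Psi_{p',\mathbf t'}(\mathcal RY)=\log(A^{-1}A_{\mathbf G})$ has a unique small solution $Y$, continuous in the data. It is zero when $\mathbf G=F(p',\mathbf t')$. Write $\mathcal RY=(q,X)$ and set $\Phi=p'+q$. The conjugacy by $e^X$ holds for the lifts as well, since both sides are close to $F(p,\mathbf t)$. ∎

Let $\mathsf J$ be the matrix $R_{1/2}$. We use the trace form on $\mathfrak{sl}_2$ and two elementary facts.

* Three nonzero nilpotent matrices with distinct kernels span $\mathfrak{sl}_2$. In case (J), $B(y)^{-1}\partial_yB(y)=\mathsf N$, and $B(y)^{-1}\mathsf NB(y)$ has kernel $\mathbb R(1,y)$.
* Let $\dot P$ range over the tangent vectors at $P$ to the positive symmetric matrices in $SL_2$. Then $P^{-1}\dot P$ ranges over the plane $(\mathsf JP)^\perp$, and $\dot PP^{-1}$ over $(\mathsf JP^{-1})^\perp$. This holds because $Y$ is symmetric exactly when $\operatorname{tr}(\mathsf JY)=0$, and $P\mathsf J=\mathsf JP^{-1}$.

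**Lemma 4.2.** For every $(p,t)$ there is $q$ such that, for $0<r\le1$, the pair $(p+rq,t)$ is regular and $F(p+rq,t)$ is conjugate to $F(p,t)$.

*Proof.* If $(p,t)$ is regular, take $q=0$. Suppose it is not. Choose an open $U$ with $U,\dots,T^3U$ disjoint, and a small nonzero continuous real function $f$ with compact support in $U$. Below, a subscript $n$ means evaluation at $T^n\omega$.

In case (J), the three left-trivialized partial derivatives of $A_2A_1A_0$ are nilpotent. The images of their kernels under $A_0$ are spanned by $(1,0)$, $(0,1)$ and $(1,p_1-t)$. Non-regularity therefore forces $p\equiv t$. Then $A_1A_0=-\operatorname{diag}(a_0/a_1,a_1/a_0)$. So $A_2A_1A_0$ is unchanged if we add $y$ to $p_0$ and $-(a_1/a_0)^2y$ to $p_2$. For $\omega\in U$ put $q_0=f(\omega)$ and $q_2=-(a_1/a_0)^2f(\omega)$, and let $q=0$ elsewhere.

In case (C), $A_1A_0=B(p_1)B(\bar zp_0)R_{2t}$ with $z=z(t)$. By the second fact above, this is a submersion unless $B(p_1)B(\bar zp_0)=I$. Non-regularity therefore forces $p\circ T=-\bar zp$. For $\omega\in U$ put $q_0=f(\omega)$ and $q_1=-\bar zf(\omega)$, and let $q=0$ elsewhere.

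In both cases $p+rq$ violates the forced identity. In case (C) it does so at $T^{-1}\omega$ whenever $f(\omega)\ne0$. So $(p+rq,t)$ is regular.

The cocycles $F=F(p,t)$ and $G=F(p+rq,t)$ agree off $U\cup TU\cup T^2U$. For $\omega\in U$ we have $G^3_\omega=F^3_\omega$; this holds for the lifts by continuity in $r$. A conjugacy is given by $Z(T^n\omega)=G^n_\omega(F^n_\omega)^{-1}$ for $\omega\in U$ and $n=1,2$, and by the identity elsewhere. ∎

Applying Lemma 4.1 at $p+rq$ with $r$ small gives the following.

**Corollary 4.3.** Let $G_0$ be conjugate to $F(p,t)$, and let $\eta>0$. Every cocycle close enough to $G_0$ is conjugate to $F(p',t)$ for some $p'$ with $\|p'-p\|<\eta$.

Fix $\omega_0\in\Omega$, and let $W=\{T^n\omega_0:0\le n<72\}$.

**Lemma 4.4 (two energies).** There is an open set $\mathcal P^*\subset\mathcal P$, defined by a condition on $p|_W$, such that:

(i) $(p,(t,t'))$ is regular whenever $p\in\mathcal P^*$ and $z(t)\ne z(t')$; in particular every $(p,t)$ with $p\in\mathcal P^*$ is regular;

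(ii) for every $p\in\mathcal P$ there are arbitrarily small $q$ with $p+rq\in\mathcal P^*$ for $0<r\le1$.

*Proof.* Fix $t,t'$ with $z(t)\neq z(t')$. Consider three consecutive sites with values $y_0,y_1,y_2$, and write $B_i=B(y_i)$. We claim that no nonzero $(\xi_0,\xi_0')\in\mathfrak{sl}_2^2$ annihilates the left-trivialized derivative of the three-step product for all choices of these values.

Suppose that $(\xi_0,\xi_0')$ does annihilate it. Put
$$\xi_{i+1}=\mathrm{Ad}(B_iC_t)\xi_i,\qquad\xi'_{i+1}=\mathrm{Ad}(B_iC_{t'})\xi'_i,\qquad\nu_i=\mathrm{Ad}(C_t)\xi_i+\mathrm{Ad}(C_{t'})\xi_i'.$$
The assumption says that $\operatorname{tr}(\nu_iB_i^{-1}\partial B_i)=0$ for $i=0,1,2$. Note that $\nu_i$ does not depend on $y_i$. In case (C), varying $y_i$ gives $\nu_i=0$. In case (J), for $i=0,1$,
$$0=\operatorname{tr}(\nu_{i+1}\mathsf N)=\operatorname{tr}(\nu_iB_i^{-1}\mathsf NB_i),$$
and varying $y_i$ again gives $\nu_i=0$.

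From $\nu_0=0$ we get $\xi_1'=-\xi_1$. From $\nu_1=0$ it then follows that $\xi_1$ commutes with $C_{t-t'}$. So $\xi_1$ is a multiple of $\mathsf N$ in case (J), and of $\mathsf J$ in case (C). Hence, for every $y_0$, the fixed matrix $\mathrm{Ad}(C_t)\xi_0$ lies on the line spanned by $B_0^{-1}\mathsf NB_0$ or $B_0^{-1}\mathsf JB_0$, respectively. This line varies with $y_0$, so $\xi_0=\xi_0'=0$. The claim is proved.

Thus appending three suitably chosen sites lowers the dimension of the annihilator whenever it is nonzero. After six steps we see that, on any 18 consecutive sites, the product is a submersion for some choice of values. By analyticity, the singular choices have codimension at least one.

Split $W$ into four blocks of 18 sites. For fixed $(t,t')$, the choices of $p|_W$ that are singular on all four blocks have codimension at least four. The condition is semialgebraic jointly in $p|_W$ and $(t,t')$, if in case (C) we use the coordinates $e^{\pi it},e^{\pi it'}$. So the union $D$ of these sets over all $(t,t')$ with $z(t)\ne z(t')$ is semialgebraic of codimension at least two, and so is its closure.

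Let $\mathcal P^*=\{p:p|_W\notin\overline D\}$. Then (i) holds. The cone over $\overline D$ with vertex $p|_W$ has codimension at least one, which gives (ii). ∎

Call $(p,t)$ *$x$-tame* if it is regular and $F(p,t)$ either lies in $\mathrm{UH}_x$ or is unlocked with $\rho=\hat x$.

**Proposition 4.5.** Assume the SBP.

(a) If $(p,t)$ is $x$-tame, there are $p'$ arbitrarily close to $p$ with $F(p',t)\in\mathrm{UH}_x$.

(b) For every compact set of $x$-tame pairs and every $\eta>0$ there is $\delta\in(0,\eta)$ with the following property, for each $(p,t)$ in the set. Suppose that $(t_u)_{0\le u\le1}$ is a path within $\delta$ of $t$, that $p_0,p_1$ are within $\delta$ of $p$, and that $F(p_i,t_i)\in\mathrm{UH}_x$ for $i=0,1$. Then $p_0$ and $p_1$ are joined by a path $p_u$ within $\eta$ of $p$ with $F(p_u,t_u)\in\mathrm{UH}_x$.

(c) Let $(\gamma(r),t(r))$ be a path of $x$-tame pairs on an interval $I$, and let $\eta:I\to(0,\infty)$ be continuous. There is a path $\gamma'$ with $\|\gamma'(r)-\gamma(r)\|<\eta(r)$ and $F(\gamma'(r),t(r))\in\mathrm{UH}_x$ on $I$.

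*Proof.* At a pair with $F(p,t)\in\mathrm{UH}_x$, statements (a) and (b) follow from openness. At an unlocked pair, (a) follows from Proposition 3.2(a) and Lemma 4.1. For (b), join $F(p_0,t_0)$ to $F(p_1,t_1)$ by a path $G_u$ from Proposition 3.2(b), and put
$$p_u=\Phi\big((1-u)p_0+up_1,\ t_u,\ G_u\big).$$
A finite covering makes $\delta$ uniform on compact sets.

For (c), write $I$ as a locally finite union of compact intervals. On each of them take the $\delta$ of (b) for half the minimum of $\eta$. Subdivide so that $\gamma$ and $t$ vary by less than $\delta/2$ on each piece. At each division point use (a), with error less than $\delta/2$ for both adjacent pieces. Join consecutive choices using (b). ∎

## 5. Proof of Theorem 1

Now $T$ is strictly ergodic, so the SBP holds and $\hat\Gamma$ is a subgroup of $\mathbb R$. Denote the initial sampling function by $p_*$.

Different classes may have the same label. A path on which one label occurs with two classes must close that gap, and so must all nearby paths. A Baire argument in the space of all paths therefore fails in general. We work instead with paths on which each label has at most one class.

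For each $\ell\in\hat\Gamma$ choose a class $x(\ell)$ with label $\ell$. If a component of $\mathbb R\setminus\Sigma_{p_*}$ has label $\ell$, choose its class. In case (C) we also require $x(\ell+1)=x(\ell)+[0,1]$, where $[0,1]$ is the class of the constant pair; this is consistent because $F(p,t+1)=F(p,t)+1$. Call the chosen classes *correct* and all others *wrong*. Define
$$\Delta(p,t)=\operatorname{dist}(z(t),\operatorname{spec}H_{p,\omega}),\qquad
\beta(p,t)=\begin{cases}\Delta(p,t)&\text{if }F(p,t)\in\mathrm{UH}\text{ has a wrong class},\\0&\text{otherwise.}\end{cases}$$
The function $\Delta$ is Lipschitz in $p$; in case (C) this holds uniformly on $\|p\|\le c<1$. Classes are locally constant, so $\beta$ is continuous. Hence
$$\mathcal K=\{p:\beta(p,\cdot)\equiv0\}$$
is closed in $\mathcal P$, and it contains $p_*$.

Only $t$ in a compact interval $J$ matters. In case (C) take $J$ to be the unit interval. In case (J), the classes of the two unbounded components do not depend on $p$, by connectedness of $\mathcal P$, and so are correct. There we take $J$ to contain the spectra of all functions under consideration.

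### 5.1 Removing wrong gaps

**Lemma 5.1.** Let $\gamma:I\to\mathcal P$ be a path on a compact interval. Let $\mathcal O\subset I\times\mathcal P$ and $\mathcal V\subset\mathcal P\times J$ be open. Suppose that for each $(r,t)\in I\times J$ there is a path in the fibre $\mathcal O_r$ from $\gamma(r)$ to some $p'$ with $(p',t)\in\mathcal V$.

Then there is a continuous family $p_{r,s}\in\mathcal O_r$, $0\le s\le1$, with $p_{r,0}=\gamma(r)$, such that for each $(r,t)$ some $s$ satisfies $(p_{r,s},t)\in\mathcal V$. If $0\in I$ and $\{\gamma(0)\}\times J\subset\mathcal V$, we can take $p_{0,s}=\gamma(0)$.

*Proof.* Write the path given at $(r_0,t_0)$ as $\gamma(r_0)+q(s)$, with $q(0)=0$. By openness, $\gamma(r)+q(s)$ has the required properties for all $(r,t)$ in a neighbourhood $I_0\times J_0$ of $(r_0,t_0)$. Choose a continuous $\psi:I\to[0,1]$ supported in $I_0$ and equal to $1$ near $r_0$. The loops
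$$s\mapsto\gamma(r)+q(\psi(r)\sin\pi s),\qquad0\le s\le1,$$
lie in $\mathcal O_r$ for all $r$, and they reach $\mathcal V$ for $(r,t)$ near $(r_0,t_0)$. Cover $I\times J$ by finitely many such neighbourhoods and concatenate the loops. For the last assertion, take $q=0$ when $r_0=0$, and $0\notin I_0$ otherwise. ∎

The next lemma merges a one-parameter family into a single sampling function whose spectrum approximates the union of the spectra.

**Lemma 5.2.** Let $p_{r,s}\in\mathcal P$ be continuous on $[0,1]^2$. There are continuous $w_j:\Omega\to[0,1]$, vanishing on $W$, such that the paths $\gamma_j(r)(\omega)=p_{r,w_j(\omega)}(\omega)$ have the following properties as $j\to\infty$.

(i) $\Delta(\gamma_j(r),t)\to\min_s\Delta(p_{r,s},t)$ uniformly on $[0,1]\times J$.

(ii) For each $c>0$ and all large $j$, wherever this minimum is at least $c$, the cocycles $F(\gamma_j(r),t)$ and $F(p_{r,s},t)$, $0\le s\le1$, have the same class.

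(iii) $\beta(\gamma_j(r),t)\to\min_s\beta(p_{r,s},t)$ uniformly.

*Proof.* Take $g$ from Lemma 2.2 with $N>2(2j+145)$, and put
$$w_j=\min\big\{1,\max\{0,(|g-g(\omega_0)|-72)/j\}\big\}.$$
Then $w_j=0$ on $W$ and $|w_j\circ T-w_j|\le1/j$. The set $\{w_j<1\}$ has measure less than one, so $w_j$ takes the value $1$. Following the dense orbit of $\omega_0$ shows that the range of $w_j$ is $1/j$-dense in $[0,1]$. By minimality, for each $\delta$ all orbit segments of some fixed length are $\delta$-dense in $\Omega$, and $w_j$ is almost constant on them. So the graph of $w_j$ becomes dense in $\Omega\times[0,1]$ as $j\to\infty$.

Let $\Delta_L(p,t,\omega)$ be the minimum of $\|(H_{p,\omega}-z(t))v\|$ over unit vectors $v$ supported in $[-L,L]$. Then
$$\Delta(p,t)\le\min_\omega\Delta_L(p,t,\omega)\le\Delta(p,t)+C/L,\tag{5.1}$$
with $C$ independent of $p$ and $t$. The first inequality holds because $H$ is normal. For the second, take $O(1/L)$-Lipschitz cutoffs $\chi_i$ with $\sum\chi_i^2=1$, with bounded overlap and supported on intervals of length $L$. Since $H$ is banded, $\sum\|[H,\chi_i]v\|^2\le C^2L^{-2}\|v\|^2$. So some nonzero $\chi_iv$ has relative residual at most that of $v$ plus $C/L$. An even shift moves its support into $[-L,L]$.

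For fixed $L$, $\Delta_L$ depends continuously on finitely many coefficients. Hence
$$\Delta_L(\gamma_j(r),t,\omega)-\Delta_L(p_{r,w_j(\omega)},t,\omega)\to0$$
uniformly. Minimize over $\omega$, use the density of the graphs, and let $L\to\infty$ in (5.1). This proves (i).

The lower bound in (i) uses only the slow variation of $w_j$. It therefore holds uniformly with $uw_j$ in place of $w_j$, for $0\le u\le1$. This gives a homotopy in $\mathrm{UH}$ from $F(p_{r,0},t)$ to $F(\gamma_j(r),t)$, and proves (ii). Finally, (iii) follows from (i) where the minimum is less than $c$, and from (i) and (ii) elsewhere, since $c$ is arbitrary. ∎

**Lemma 5.3.** Let $\gamma:[0,1]\to\mathcal P$ be a path with $\gamma(0)=p_*$, and let $b=\max_{r,t}\beta(\gamma(r),t)$. If $b\le b_0$, there is a path $\gamma'$ in $\mathcal K$ with
$$\gamma'(0)=p_*,\qquad\gamma'(r)|_W=\gamma(r)|_W,\qquad\|\gamma'(r)-\gamma(r)\|\le C_0b.$$
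The constants $b_0,C_0>0$ are absolute in case (J). In case (C) they depend only on a bound $c<1$ for $\|\gamma(r)\|$.

*Proof.* We first claim that if $\Delta(p,t)$ is small, there are $p'$ with $\|p'-p\|\le C\Delta(p,t)$ for which $\Delta(p',t)$ is arbitrarily small. In case (J), add a constant to $p$.

In case (C), let $t'$ be a nearest point of $\Sigma_p$ to $t$. By (F2) there are $\omega$ and a bounded nonzero solution of $\zeta_{n+1}=B(y_n)R_{t'}\zeta_n$, where $y_n=p(T^n\omega)$. For $\zeta\ne0$ the map $y\mapsto B(y)\zeta$ is a local diffeomorphism. Indeed, a nonzero symmetric $\dot B$ with $\operatorname{tr}(B^{-1}\dot B)=0$ is indefinite, hence invertible. By compactness and homogeneity in $\zeta$, there are $y_n'$ with $|y_n'-y_n|\le C|t-t'|$ and $\zeta_{n+1}=B(y'_n)R_t\zeta_n$.

By (F3), $z(t)$ lies in the spectrum of the CMV matrix with coefficients $(y_n')$. A finitely supported approximate eigenvector involves only finitely many of them. Realize these values by a continuous $p'$, with the same bound on $\|p'-p\|$. This proves the claim.

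Assume $b>0$. By the claim, using straight segments, Lemma 5.1 applies with
$$\mathcal O=\{(r,p):\|p-\gamma(r)\|<2Cb\},\qquad\mathcal V=\{\beta<b/4\}.$$
Lemma 5.2(iii) then gives a path within $2Cb$ of $\gamma$ on which $\beta\le b/2$. It starts at $p_*$ and has the same values on $W$. Iterate this step. The paths converge uniformly to a path in $\mathcal K$ within $4Cb$ of $\gamma$. In case (C), take $C$ for the norm bound $(1+c)/2$, and take $b_0$ so small that this bound holds throughout. ∎

### 5.2 Opening a gap without creating wrong ones

Let $\mathcal S$ be the complement in $\mathcal C$ of the closure of $\bigcup_{y\text{ wrong}}\mathrm{UH}_y$. It is open and conjugacy invariant. It contains $\mathrm{UH}_x$ for every correct $x$.

**Lemma 5.4.** If $p\in\mathcal K$, then $F(p,t)\in\overline{\mathcal S}$ for all $t$.

*Proof.* This is clear for $t\notin\Sigma_p$. Since $\hat\Gamma$ is countable, every $t\in\Sigma_p$ is a limit of points $t'$ with $k(p,t')\notin\hat\Gamma$. Such points are two-sided. If $\hat\Gamma$ is discrete, then $F(p,t')\notin\overline{\mathrm{UH}}$, so $F(p,t')\in\mathcal S$. Otherwise $\hat\Gamma$ is dense. Then Proposition 3.2(a) approximates $F(p,t')$ by elements of $\mathrm{UH}_{x(\ell)}$ with $\ell$ near $k(p,t')$. ∎

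Let $\mathcal Y$ be the space of paths $\gamma:[0,1]\to\mathcal K$ with $\gamma(0)=p_*$ and $\gamma((0,1])\subset\mathcal P^*$. It is a $G_\delta$ subset of a Banach space, hence a Baire space. It is nonempty: apply Lemma 5.3 to a short ray from Lemma 4.4(ii).

For admissible $\ell\in\hat\Gamma$ and $n\ge2$, let $\mathcal Y_{\ell,n}$ consist of the $\gamma\in\mathcal Y$ such that $\gamma(r)$ has a gap with label $\ell$ for all $r\ge1/n$. This set is open. We show that it is dense. Any path in the intersection of these countably many sets then proves Theorem 1.

Fix $\gamma\in\mathcal Y$, and put $x=x(\ell)$, $r_0=1/(2n)$ and $I=[r_0,1]$. Take $\eta>0$ so small that the $2\eta$-neighbourhood of $\gamma([0,1])$ lies in $\mathcal P$, and that of $\gamma([r_0/2,1])$ lies in $\mathcal P^*$.

*Step 1: open the gap.* Let $t(r)$ be the midpoint of the compact interval $\{t:k(\gamma(r),t)=\ell\}$. Its endpoints are continuous in $r$, because the conditions $k<\ell$, $k>\ell$ and $F\in\mathrm{UH}_x$ are open. If the interval is nondegenerate, its interior is a gap of class $x$, since $\gamma(r)\in\mathcal K$. Otherwise $t(r)$ is two-sided. So $(\gamma(r),t(r))$ is $x$-tame for $r\in I$.

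Take $\delta$ from Proposition 4.5(b) for these pairs and $\eta$. By Proposition 4.5(c) there is a path $\tilde\gamma$ on $I$, within $\delta$ of $\gamma$, with $F(\tilde\gamma(r),t(r))\in\mathrm{UH}_x$.

*Step 2: build a family with no common wrong gap.* Put
$$\mathcal O=\{(r,p):\|p-\gamma(r)\|<\eta,\ F(p,t(r))\in\mathrm{UH}_x\},\qquad\mathcal V=\{(p,t):F(p,t)\in\mathcal S\}.$$
We check the hypothesis of Lemma 5.1 for $\tilde\gamma$ at $(r,t')\in I\times J$. If $z(t')=z(t(r))$, the constant path works.

Otherwise $(\gamma(r),(t(r),t'))$ is regular by Lemma 4.4. We have $F(\gamma(r),t(r))\in\overline{\mathrm{UH}_x}$, and $F(\gamma(r),t')\in\overline{\mathcal S}$ by Lemma 5.4. Lemma 4.1 with two energies gives $p'$ within $\delta$ of $\gamma(r)$ such that
$$F(p',t(r))\in\mathrm{UH}_x\quad\text{and}\quad F(p',t')\in\mathcal S.$$
By Proposition 4.5(b), $p'$ is joined to $\tilde\gamma(r)$ in $\mathcal O_r$.

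Lemma 5.1 now gives a family $p_{r,s}\in\mathcal O_r$ with $\min_s\beta(p_{r,s},t)=0$ on $I\times J$.

*Step 3: extend the family to $r=0$.* For $r\le r_0$ put
$$p_{r,s}=\gamma(r)+\max\{0,2r/r_0-1\}\,\big(p_{r_0,s}-\gamma(r_0)\big).$$
Choose a continuous $\psi:[0,1]\to[0,1]$ equal to $1$ on $[0,r_0]$ and to $0$ on $[1/n,1]$. For every $r$, append the straight segment from $p_{r,1}$ to $p_{r,1}+\psi(r)(\gamma(r)-p_{r,1})$, and rescale $s$ to $[0,1]$. For $r\le r_0$ this segment ends at $\gamma(r)\in\mathcal K$. The resulting family satisfies:

* $\|p_{r,s}-\gamma(r)\|<\eta$, and $p_{r,s}=\gamma(r)$ for $r\le r_0/2$;
* $\min_s\beta(p_{r,s},t)=0$ for all $r$ and $t$;
* $F(p_{r,s},t(r))\in\mathrm{UH}_x$ for $r\ge1/n$ and all $s$.

*Step 4: merge and correct.* Let $\gamma_j$ be the paths of Lemma 5.2. They start at $p_*$, stay within $\eta$ of $\gamma$, and satisfy $\max_{r,t}\beta(\gamma_j(r),t)\to0$. For large $j$ and $r\ge1/n$, the point $t(r)$ lies in a gap of class $x$ of $\gamma_j(r)$, and $\Delta(\gamma_j(r),t(r))$ is bounded below by a positive constant independent of $j$.

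Lemma 5.3 gives paths $\gamma_j'$ in $\mathcal K$ with $\max_r\|\gamma_j'(r)-\gamma_j(r)\|\to0$. Since $\Delta$ is Lipschitz, for large $j$ and $r\ge1/n$ the point $t(r)$ stays in a gap along the segment from $\gamma_j(r)$ to $\gamma_j'(r)$. So $F(\gamma_j'(r),t(r))\in\mathrm{UH}_x$.

Finally, $\gamma_j'(r)|_W=p_{r,0}|_W$, so $\gamma_j'(r)\in\mathcal P^*$ for $r>0$. Thus, for large $j$, the path $\gamma_j'$ belongs to $\mathcal Y_{\ell,n}$ and is within $2\eta$ of $\gamma$. This proves Theorem 1. ∎

## 6. The obstruction in positive mean dimension

We return to general minimal $T$.

**Proposition 6.1.** Suppose that the SBP fails. There is a continuous upper triangular $X:\Omega\to\mathfrak{sl}_2$ such that, for all small $u>0$ and all $\sigma\in C(\Omega,\mathbb T)$ and $\phi\in C(\Omega,\mathbb R)$,
$$G=R_\phi R_\sigma e^{uX}R_{-\sigma}\notin\overline{\mathrm{UH}}.$$

*Proof.* By (2.1), the function $h\mapsto\operatorname{cap}\{h=0\}$ is upper semicontinuous on $C(\Omega,\mathbb C)$ and on $C(\Omega,\mathbb R)$. In either space, if its infimum on every ball is zero, then it vanishes on a residual set.

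*Step 1: there is an open ball $\mathcal B\subset C(\Omega,\mathbb C)$ with $c:=\inf_{h\in\mathcal B}\operatorname{cap}\{h=0\}>0$.*

Suppose not. For $j\ne l$ and $n\in\mathbb Z$, the map sending a tuple of real functions $(h_1,\dots,h_m)$ to $h_j+i\,h_l\circ T^n$ is continuous and open. So for a generic tuple, all the sets $\{h_j=0\}\cap T^{-n}\{h_l=0\}$ with $j\neq l$ have capacity zero. Each ergodic measure then charges at most one of the sets $\{h_j=0\}$.

Fix $f\in C(\Omega,\mathbb R)$, $\varepsilon>0$ and $N$. Take $g$ from Lemma 2.2, and an integer $m>\sqrt2\max g$. Let $S$ be a union of open intervals about the points $j/\sqrt2$, $0\le j\le m$, so short that $S$ meets each coset of $\mathbb Z$ at most once. Let $I_1,\dots,I_m$ be the closed intervals between them. Each has length less than one.

Choose a continuous partition of unity $(\psi_j)_{j=1}^m$ on $\mathbb R$ with $\psi_j=1$ on $I_j$, and a generic tuple with $\|h_j-f\|<\varepsilon$. Then $f'=\sum_j\psi_j(g)h_j$ is within $\varepsilon$ of $f$. For ergodic $\mu$,
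$$\mu\{f'=0\}\le\mu\{g\in S\}+\max_j\mu\{g\in I_j\}\le4/N.$$
By ergodic decomposition, $\operatorname{cap}\{f'=0\}\le4/N$. So generic real functions have zero sets of capacity zero. The sets $\{f>0\}$ for such $f$ form a basis, and their boundaries have capacity zero. This is the SBP, a contradiction.

*Step 2: the cocycle.* Using (2.1), choose $h\in\mathcal B$ and $\varrho>0$ such that $\operatorname{cap}\{|h|\le\varrho\}<3c/2$ and the $\varrho$-ball about $h$ lies in $\mathcal B$. Let $\psi:[0,\infty)\to[0,1]$ be continuous, with $\psi(\varrho/2)=1$ and with $\psi=0$ at $0$ and on $[\varrho,\infty)$. With $\alpha=\arg h$, put
$$X=\psi(|h|)\begin{pmatrix}\cos\alpha&2\sin\alpha\\0&-\cos\alpha\end{pmatrix}.$$
Then, uniformly in all variables,
$$\lambda_G(\omega,\theta)=u\,\psi(|h|)\cos\big(\alpha-2\pi(\theta-\sigma)\big)+O(u^2).$$

Let $\theta:\Omega\to\mathbb T$ be any continuous function, and put $\xi=-\frac\varrho2e^{2\pi i(\theta-\sigma)}$. Since $h-\xi\in\mathcal B$, some $\mu$ has $\mu\{h=\xi\}\ge c$. On $\{h=\xi\}$ the coefficient of $u$ is $-1$. On the rest of $\{|h|\le\varrho\}$, which has $\mu$-measure less than $c/2$, it is at most $1$. Elsewhere it is zero. So for small $u$, independently of $\theta$,
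$$\int\lambda_G(\omega,\theta(\omega))\,d\mu\le-uc/4.$$
Suppose that $G'\in\mathrm{UH}$ and $d(G',G)<uc/4$. Taking for $\theta$ the unstable direction of $G'$, we find that this direction has a negative exponent for some $\mu$. This is impossible. ∎

## 7. Proofs of Theorems 2 and 3

By (F4), we may replace "mean dimension zero" by the SBP.

**Lemma 7.1.** Let $\ell$ be admissible. Suppose that $p$ is a limit of functions having a gap with $\mu$-label $\ell$, and that $k_\mu(p,t)=\ell$. Then $F(p,t)$ lies in the closure of $\bigcup\{\mathrm{UH}_x:\hat x(\mu)=\ell\}$.

*Proof.* Take $p_n\to p$ and points $t_n$ in the corresponding gaps. The $t_n$ are bounded, by continuity and monotonicity of $k_\mu$. A limit point $t_*$ satisfies $k_\mu(p,t_*)=\ell$. If $t_*=t$, we are done. Otherwise the open interval between $t$ and $t_*$ lies in a gap of $p$ with $\mu$-label $\ell$, and we are again done. ∎

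**Proof of Theorem 2(a).** Clearly 3 implies 2. If 2 holds, take a limit point $t_*$ as above. Continuity of $\rho$ gives $k(p,t_*)=\hat x$, which is 1.

Assume 1. If $t$ is not two-sided, then $p$ already has a gap with label $\hat x$, and the constant path works. Otherwise $F(p,t)$ is unlocked. With $q$ from Lemma 4.2, the pairs $(p+rq,t)$, $0<r\le1$, are $x$-tame. Proposition 4.5(c) on $(0,1]$ with $\eta(r)=r$ gives 3. ∎

**Proof of Theorem 2(b).** We first find a representative $(\sigma,\phi)$ of $x$ and a function $p$ such that $F(p,0)$ is conjugate to $R_\phi$. In case (C) with $x=0$, take $\sigma=\phi=p=0$.

In case (J), Birkhoff averaging gives a representative with $0<\phi<1$. Put
$$v=\cot\pi\phi,\qquad a=\frac1{\sin\pi\phi},\qquad p=v+v\circ T^{-1},\qquad Z=e^{-(v\circ T^{-1})\mathsf N}.$$
Direct multiplication gives
$$A_{p,0}Z=\begin{pmatrix}\cos\pi\phi&-\sin\pi\phi\\1/\sin\pi\phi&0\end{pmatrix}=(Z\circ T)R_\phi.$$
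The lifts agree too, since both send $1/2$ into $(1/2,3/2)$.

Let $G$ be the cocycle of Proposition 6.1 for this pair $(\sigma,\phi)$. It tends to $R_\phi$ as $u\to0$. By Corollary 4.3, for small $u$ it is conjugate to some $F(p',0)$. Since $e^{uX}$ fixes $\theta=0$, the section $\sigma$ is $G$-invariant with displacement $\phi$. Hence $k(p',0)=\rho(G)=\hat x$, so $p'$ satisfies 1. But $F(p',0)\notin\overline{\mathrm{UH}}$, so 2 fails by Lemma 7.1. ∎

**Proof of Theorem 3.** *Sufficiency, for any $a$.* For (a), suppose that an open interval $I$ lies in $\Sigma_p$. Any $t\in I$ is two-sided. By density of $\hat\Gamma$, Proposition 3.2(a) and Corollary 4.3, there are $p'$ arbitrarily close to $p$ with $t\notin\Sigma_{p'}$. So $\{p:I\not\subset\Sigma_p\}$ is open and dense. Intersecting over rational intervals shows that the generic spectrum is nowhere dense. It has no isolated points, because $k_\mu$ is continuous.

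For (b), given $p$, choose $t$ with $k_\mu(p,t)=\ell$. If $t$ is not two-sided, the gap is already open. Otherwise, since $\ell\in\mathcal L_\mu$, the hypothesis gives classes $x$ with $\hat x(\mu)=\ell$ and $\hat x$ arbitrarily close to $k(p,t)$. Proposition 3.2(a) and Corollary 4.3 then open the gap. The set of functions having such a gap is open, and $\mathcal L_\mu$ is countable. So all admissible $\mu$-labels occur generically.

*Necessity.* Let $\ell$ be an admissible number, arbitrary in (a) and the given one in (b). Put $t_\ell=-2\cos\pi\ell$ in the Schrödinger case and $t_\ell=\ell$ in case (C). Then $F(0,t_\ell)$ is conjugate to $R_\ell$. By Corollary 4.3, every cocycle near $R_\ell$ is conjugate to some $F(p,t_\ell)$.

Suppose that Cantor spectrum is generic. Then every $F(p,t)$ lies in $\overline{\mathrm{UH}}$, and hence so does every cocycle near $R_\ell$. Proposition 6.1 forces the SBP. Applying $\rho$ to $R_{\ell+f}$ shows that $\ell+\hat f$ lies in the closure of $\hat\Gamma$ for all small $f$. This closure is a group, so it contains every $\hat f$ and therefore equals $\mathcal A$.

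Now suppose that the functions with a gap of $\mu$-label $\ell$ are dense. By Lemma 7.1, every $G$ near $R_\ell$ with $\rho(G)(\mu)=\ell$ lies in the closure of $\bigcup\{\mathrm{UH}_x:\hat x(\mu)=\ell\}$.

If the SBP failed, take $X$ from Proposition 6.1. By (F1) and the intermediate value theorem, there is a constant $c_u=O(u)$ such that $G=R_{\ell+c_u}e^{uX}$ has $\rho(G)(\mu)=\ell$. This contradicts Proposition 6.1, so the SBP holds.

Finally, take $G=R_{\ell+f}$ with $f$ small and $\hat f(\mu)=0$. Then $\ell+\hat f$ lies in the closure of $\{\hat x:\hat x(\mu)=\ell\}$. Taking differences and integer multiples, the closure of $\{\hat x:\hat x(\mu)=0\}$ contains every $\hat f$ with $\hat f(\mu)=0$. These functions are dense among the elements of $\mathcal A$ that vanish at $\mu$. ∎
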